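# Stability boundary and ring-structured states of confined multi-layer stacks of dipolar Bose-Einstein condensates in the wide-trap limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of radially confined stacks of dipolar condensates [1] show a stability boundary that depends on the number of layers, with structured densities next to it. We treat this problem rigorously in the limit of a large cloud radius $R$, for any fixed number of layers and all densities outside a discrete set. We obtain the boundary including its $1/R$ correction, and show that it is a roton instability rather than a phonon instability. Past the point where the radial roton softens, stable states still exist in a window of width $\propto R^{-2}$. They have a central dip, and their number of concentric density maxima grows at least like $R^{1/3}$. The window always ends in an angular roton instability with $m=\pm2$, beyond which no stable state exists nearby, axisymmetric or not.

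## I. Introduction

The dipole-dipole interaction can produce a roton minimum in the spectrum of a flattened condensate [2]. In a trap it can also produce biconcave densities, which decay through angular rotons [3]. Because of its long range it couples condensates in different wells of an optical lattice, and for unconfined layers this coupling enhances the roton instability [4,5].

Köberle and Wunner [1] added a radial trap and computed the stability boundary for two sets of parameters. They interpreted it as a phonon instability, and attributed its dependence on the number of layers to radial compression of the clouds. They also found densities with several peaks, and left their Bogoliubov stability open.

Later studies of confined stacks [6–8] and of trapped rotons [9–11] rely on numerical calculations, variational approximations or experiment. The closest analytic work is that of Jona-Lasinio, Łakomy and Santos [12]. Using a local density approximation for a single condensate, they derived an oscillator equation for rotons confined at the trap centre. They found its Bessel-Gauss eigenfunctions and their $m^2$ splitting, and saw rings in simulations after a quench. The rigorous results of Refs. [13,14] concern global energy minimizers, and so do not locate the end of a metastable branch.

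Here we prove an asymptotic formula for the boundary and solve the nonlinear problem next to it. Our linear analysis justifies the picture of Ref. [12] and extends it to stacks. The main new results are the existence of stable ring states, their angular spectrum, and the point at which stability ends. We use the harmonic approximation of semiclassical analysis [15] and the known scaling of the condensate edge [16,17]. Related Bessel-shaped patterns occur in the Swift-Hohenberg equation [18,19].

## II. Theory

### A. Model

We consider $N_s$ layers with spacing $d$. Each holds $N$ atoms in a frozen axial Gaussian of oscillator length $l_z$. We use the dipolar units of Ref. [1] without particle number scaling, and write $\varepsilon$ for the radial trap parameter $\gamma_\varrho$. With $x\in\mathbb R^2$ and $r=|x|$,

$$
i\partial_t\psi_j=\big[-\nabla^2+\varepsilon^2r^2+(W|\psi|^2)_j\big]\psi_j,\qquad W=g-K,\qquad g=\frac{4\sqrt{2\pi}}{l_z}\Big(a+\frac13\Big). \tag{1}
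$$

Here $a$ is the scattering length, and $K$ is the matrix Fourier multiplier

$$
K_{ij}(k)=2\int dq\,\frac{k^2e^{-q^2l_z^2/2}}{k^2+q^2}\cos[q(i-j)d]=2\pi\int dz\,G_{ij}(z)\,k\,e^{-k|z|}, \tag{2}
$$

where $G_{ij}$ is the normal density with mean $(i-j)d$ and variance $l_z^2$. This is the model of Ref. [1], except that we drop an interlayer overlap term proportional to $e^{-d^2/2l_z^2}$. That factor is about $10^{-17}$ for the parameters used there.

Products are taken layer by layer, and the $L^2$ scalar product includes the sum over layers. We use the energy and the norm

$$
E=\|\nabla\psi\|^2+\varepsilon^2\|r\psi\|^2+\tfrac12\langle|\psi|^2,W|\psi|^2\rangle,\qquad 
\|\varphi\|_\Sigma^2=\|\varphi\|^2+\|\nabla\varphi\|^2+\varepsilon^2\|r\varphi\|^2 .
$$

A positive stationary state $u$ obeys $Hu=0$. Its small oscillations are governed by

$$
H_j=-\nabla^2+V_j,\qquad V_j=\varepsilon^2r^2-\mu_j+(Wu^2)_j,\qquad L=H+2uWu .
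$$

The operator $H$ is positive on $T=\{\varphi:\langle u_j,\varphi_j\rangle=0\text{ for all }j\}$. The lowest squared Bogoliubov frequency is

$$
\omega^2=\min_{\varphi\in T}\frac{\langle\varphi,L\varphi\rangle}{\langle\varphi,H^{-1}\varphi\rangle}. \tag{3}
$$

We call $u$ *stable* if $L>0$ on $T$. It is then a strict local minimum of $E$, up to the phases of the layers. We call it *unstable* if $L$ has a negative direction in $T$, so that (3) gives an exponentially growing mode. For axisymmetric $u$, let $\lambda_m$ be the lowest eigenvalue of $L$ on $T$ in the sector $e^{im\theta}$.

### B. The wide-trap limit

We let $\varepsilon\to0$ with $N_s$, $d$, $l_z$ and $\nu=N\varepsilon^2$ fixed. The Thomas-Fermi profile is

$$
n_{\rm TF}=n(g)\Big(1-\frac{r^2}{R_g^2}\Big)_+,\qquad n(g)=\sqrt{\frac{2\nu}{\pi g}},\qquad \mu(g)=g\,n(g),\qquad R_g=\frac{\sqrt{\mu(g)}}{\varepsilon}.
$$

For $k>0$ the entries of $K(k)$ are positive. Its largest eigenvalue $\Lambda(k)$ is therefore simple and has a positive eigenvector. Define $g_0$ by

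$$
g_0=\max_k\Big[\Lambda(k)-\frac{k^2}{2n(g_0)}\Big]. \tag{4}
$$

The right side decreases with $g_0$. It is positive because $\Lambda\ge K_{11}\simeq2\pi k$ at small $k$. Hence there is exactly one solution $g_0>0$. We write $n_0,\mu_0,R$ for the values of $n,\mu,R_g$ at $g_0$.

We assume that the maximum in (4) is attained at a single $k_0$, and that

$$b=1-n_0\Lambda''(k_0)>0 .$$

This excludes at most a discrete set of $\nu$. Indeed, $\Lambda$ is a bounded, nonconstant, analytic function of $k^2>0$, and (4) selects its supporting line of slope $1/2n_0$. For slopes in a compact interval the contact points lie in a compact set, on which $d^2\Lambda/d(k^2)^2$ has finitely many zeros. A degenerate contact point is such a zero, and two contact points enclose one. Intervals spanned by contact points of different slopes are disjoint, so only finitely many of these slopes are exceptional. Finally, $n_0$ is continuous and strictly increasing in $\nu$.

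Let $e$ be the positive unit eigenvector of $K(k_0)$. The assumption gives

$$
M(k):=k^2+2n_0\big(g_0-K(k)\big)\ge c\big[(k-k_0)^2+1-ee^T\big],\qquad M(k_0)e=0. \tag{5}
$$

We also set

$$
\kappa=2n_0+\frac{k_0^2}{2g_0},\qquad S=\sum_je_j^3,\qquad r_c^2=\frac{R\sqrt b}{k_0},\qquad p^2=\frac{k_0}{\sqrt\pi\,r_c}.
$$

### C. Background, soft modes and their coupling

Fix a small $\delta>0$ and large constants $\alpha_1$ and $g_{\max}$, and let $g_0-\alpha_1\varepsilon\le g\le g_{\max}$. The constants $c$, $C$ and those implied by $\lesssim$ do not depend on $\varepsilon$. "Negligible" means $O(\varepsilon^{40})$. Uniformity in $g$ and $m$ is obtained by arguing along arbitrary sequences $g(\varepsilon)$, $m(\varepsilon)$. The following three lemmas are proved in the appendices.

**Lemma 1.** There are real radial $\bar u_j$ with $\|\bar u_j\|^2=N$ and numbers $\bar\mu_j$, continuous in $g$, with the following properties. Let $\bar V,\bar H,\bar L,\bar T$ be built from them. Then $\|\bar H\bar u\|_\Sigma=O(\varepsilon^{50})$, and $\bar u_j^2-n_{\rm TF}\to0$ uniformly. On $r\le R_g/2$ we have $\bar u_j^2-n_{\rm TF}=O(\varepsilon)$ and $\bar V_j=O(\varepsilon^2)$, together with six derivatives in $\varepsilon x$. Moreover,

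$$
\bar u_j^2(0)=n(g)\Big[1+\Big(4\pi-\frac{16}3\Big)\frac{N_s}{gR_g}\Big]+o(\varepsilon). \tag{6}
$$

**Lemma 2.** There is a coupling

$$
g_r=g_0+\frac1{\kappa R}\Big[\Big(4\pi-\frac{16}{3}\Big)\frac{N_sk_0^2}{g_0}-k_0\sqrt b\,\Big]+o(R^{-1}), \tag{7}
$$

independent of $\delta$, with the following properties. Put

$$\tau=\kappa R^2(g_r-g).$$

For $\tau\le-\delta$ we have $\bar L\ge c\varepsilon^2$. For $|\tau|\le1/\delta$, define $\|\varphi\|_*^2=\varepsilon^{-1}\langle\varphi,\bar L\varphi\rangle+C_0\|\varphi\|^2$ with $C_0$ large. Then:

(a) $\|\varphi\|_\Sigma\lesssim\|\varphi\|_*$ and $\|\varphi\|_{L^4}\lesssim\varepsilon^{1/8}\|\varphi\|_*$.

(b) If $\varepsilon m^2$ stays away from zero, then $\langle\varphi,\bar L\varphi\rangle\ge c\varepsilon\|\varphi\|_*^2$ in sector $m$. If $\varepsilon m^2\to0$, this holds on the orthogonal complement of one normalized function $\Phi_m=\Phi_{-m}^*$, which satisfies

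$$
R^2\langle\Phi_m,\bar L\Phi_m\rangle=m^2-\tau+o(1+m^2),\qquad \|\bar L\Phi_m\|\lesssim\varepsilon^2(1+m^2). \tag{8}
$$

(c) Up to errors $o\big(p(1+r)^{-1/2}\big)$, uniformly in $r$,

$$
\Phi_0=p\,e\,J_0(k_0r)\exp(-r^2/2r_c^2),\qquad \partial_r\Phi_0=-p\,e\,k_0J_1(k_0r)\exp(-r^2/2r_c^2).
$$

The distance of $\Phi_0$ from $\bar T$ is $O(\varepsilon^3)$ in $\|\cdot\|_*$.

The cubic part of the energy is given by the symmetric trilinear form

$$
\mathcal C(f_1,f_2,f_3)=\sum_j\int\big[f_1f_2\,W(\bar uf_3)\big]_j+\text{two cyclic permutations}.
$$

**Lemma 3.** Let $|\tau|\le1/\delta$. For fixed $m'$, and uniformly for $\varepsilon m^2\to0$,

$$
|\mathcal C(f_1,f_2,f_3)|\lesssim\varepsilon^{1/4}\prod_i\|f_i\|_*,\qquad 
|\mathcal C(\Phi_{m'},\Phi_m,f)|\lesssim\varepsilon^{3/8}\|f\|,\qquad 
|\mathcal C(\Phi_0,\Phi_{-m},\Phi_m)|\lesssim\varepsilon^{3/4}. \tag{9}
$$

For fixed $m$,

$$
\mathcal C(\Phi_0,\Phi_{-m},\Phi_m)=-\Gamma\Big[\cos\frac{m\pi}3+o(1)\Big],\qquad \Gamma=\frac{2\sqrt3\,Sp^3}{\sqrt{n_0}}\propto\varepsilon^{3/4}. \tag{10}
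$$

## III. Results and discussion

### A. Main result

**Theorem.** Fix $N_s\ge1$, $d$, $l_z$ and a non-exceptional $\nu$. For every small $\delta>0$, the following holds when $\varepsilon$ is small enough.

**(i) Parabolic states.** For $\tau\le-\delta$ and $g\le g_{\max}$ there is a continuous family of stable, positive, axisymmetric states $u^{\rm p}$ whose densities tend uniformly to $n_{\rm TF}$. For $g\ge\|K\|$ they are the ground states. Such a state $u^{\rm p}$ also exists for $\delta\le\tau\le1/\delta$, but there it is unstable. For $\delta\le|\tau|\le1/\delta$ and fixed $m$, $R^2\lambda_m=m^2-\tau+o(1)$.

**(ii) Ring states.** For $\delta\le\tau\le1/\delta$ there is a second continuous family of positive axisymmetric states $u^{\rm s}$. Uniformly in $r$,

$$
\frac{(u_j^{\rm s})^2-(u_j^{\rm p})^2}{n_0}=-\frac{\tau\sigma_j}{(k_0R)^{3/2}}\Big[J_0(k_0r)\exp\Big(-\frac{r^2}{2r_c^2}\Big)+o(1)\Big],\qquad \sigma_j=\sqrt{\frac\pi3}\,\frac{b^{1/4}e_j}{S}. \tag{11}
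$$

The density of layer $j$ is largest away from the centre. Its number of local maxima in $r$ is at least

$$
\frac{1-o(1)}{2\pi}\Big(\frac{\tau^2\sigma_j^2\,k_0R}{2\pi}\Big)^{1/3}. \tag{12}
$$

**(iii) Their stability.** For each fixed $m$, the ring states have

$$
R^2\lambda_m=m^2-\tau+2\tau\cos\frac{m\pi}{3}+o(1). \tag{13}
$$

They are stable for $\tau\le2-\delta$. For $\tau\ge2+\delta$, Bogoliubov modes with $m=\pm2$ grow at the rate $(k_0/R)\big[\sqrt{2\tau-4}+o(1)\big]$. No other mode is unstable for $\tau\le3-\delta$.

**(iv) End of stability.** For $2+\delta\le\tau\le1/\delta$, every real stationary state with $\|u-u^{\rm p}\|_\Sigma\le\varepsilon^{6/5}$ is unstable, whether or not it is axisymmetric.

The neighbourhood in (iv) is asymptotically much larger than the distance between the two families, which is of order $\varepsilon^{5/4}$.

### B. Proof

*Coordinates.* For real $v\in\bar T$ with $\|v\|_\Sigma\lesssim\varepsilon^{6/5}$, put

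$$u_j=(1-\|v_j\|^2/N)^{1/2}\,\bar u_j+v_j,\qquad \mathcal F(v)=\tfrac12E(u).$$

Stationary states near $\bar u$ are the critical points of $\mathcal F$. Since $\|\bar u\|_\Sigma\lesssim\varepsilon^{-1}$ and $N=\nu\varepsilon^{-2}$, the map $v\mapsto u-\bar u-v$ has second derivative $O(\varepsilon)$. Expanding the quartic polynomial $E-\sum_j\bar\mu_j\|u_j\|^2$ gives, up to negligible terms,

$$
\mathcal F'(v)\varphi=\langle\bar Lv,\varphi\rangle+\mathcal C(v,v,\varphi)+O(\varepsilon\|v\|_\Sigma^2\|\varphi\|_\Sigma), \tag{14}
$$

$$
\mathcal F''(v)=B_v+O(\varepsilon\|v\|_\Sigma),\qquad B_v=\bar L+2\,\mathcal C(v,\cdot,\cdot). \tag{15}
$$

The error in (15) is measured as a form in $\|\cdot\|_\Sigma$. At a critical point, $\mathcal F''$ is $L$ on $T$ after a change of variables $1+o(1)$. We replace $\Phi_0$ by its projection on $\bar T$, which affects none of the estimates below.

Every such critical point is a positive function. Testing its equation with $\bar u_j$ gives $|\mu_j-\bar\mu_j|\lesssim\varepsilon\|v\|_\Sigma$, up to a negligible term. The resolvent $(1-\nabla^2+\varepsilon^2r^2)^{-1}$ gains two derivatives uniformly in $\varepsilon$, so the equation gives in the same sense $\|u-\bar u\|_{H^3}\lesssim\|v\|_\Sigma$. By (A5) and (A6) below, $V_j>0$ wherever $u_j<0$. Testing $H_ju_j=0$ with the negative part of $u_j$ shows that this part vanishes. The maximum principle then gives $u_j>0$.

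*Parabolic states.* In both ranges of (i), Lemma 2 shows that $\bar L$ on radial functions in $\bar T$ has an inverse of norm $O(\varepsilon^{-2})$. The contraction principle gives a negligible critical point $v$, continuous in $g$. It is stable for $\tau\le-\delta$. If $g\ge\|K\|$, it is the ground state, because for every normalized $\psi$

$$E(\psi)-E(u)=\langle\psi,H\psi\rangle+\tfrac12\langle|\psi|^2-u^2,W(|\psi|^2-u^2)\rangle\ge0 .$$

*Ring states.* Write a radial $v$ as

$$
v=t\Phi_0+z,\qquad z\perp\Phi_0,\qquad t=-\frac{A}{\Gamma R^2}. \tag{16}
$$

For bounded $A$ we have $|t|\lesssim\varepsilon^{5/4}$. On the complement of $\Phi_0$, Eq. (14) has linear part at least $c\varepsilon\|z\|_*^2$. By (8) and (9), its source is $O(|t|\varepsilon^2+t^2\varepsilon^{3/8})$, and its remaining terms have Lipschitz constant $O(\varepsilon^{3/2})$. It therefore has a solution $z(A)$ with $\|z\|_*\lesssim\varepsilon^{15/8}$. The remaining component is

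$$
\Gamma R^4\,\mathcal F'(v)\Phi_0=\tau A-A^2+o(1). \tag{17}
$$

This has a zero at $A=\tau+o(1)$, which defines $u^{\rm s}$.

*Spectrum.* By (9) and (15), $\mathcal F''(v)-\bar L=O(\varepsilon^{3/2})$ in $\|\cdot\|_*$. The lower bounds of Lemma 2(b) therefore persist. Each sector has at most one low eigenvalue, and only sectors with $\varepsilon m^2\to0$ matter.

In those sectors, the coupling between $\Phi_m$ and its complement is at most of order

$$\rho=\varepsilon^2(1+m^2)+|t|\varepsilon^{3/8}+\varepsilon^{1/4}\|z\|_* .$$

Completing the square shows that the lowest eigenvalue differs from the diagonal element by $O(\rho^2/\varepsilon)=o\big(\varepsilon^2(1+m^2)\big)$. Evaluating that element with (8)–(10) gives

$$
R^2\lambda_m=m^2-\tau+2A\cos\frac{m\pi}3+o(1) \tag{18}
$$

for fixed $m$, and $R^2\lambda_m\ge m^2/2-C$ uniformly. The choices $A=0$ and $A=\tau$ give the spectra in (i) and (iii).

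For $m=0,1,2,3$, the limits in (13) are

$$\tau,\qquad 1,\qquad 4-2\tau,\qquad 9-3\tau .$$

All others are at least $16-3\tau$. This proves the stated ranges of stability. Since $\lambda_0>0$ at every zero of (17) near $A=\tau$, all such zeros are simple and are crossed in the same direction. The zero is thus unique and continuous in $g$.

For the growth rate, use (3) in the sector $m=2$. Any normalized $\varphi$ with $\langle\varphi,L\varphi\rangle<0$ equals $\Phi_2+o(1)$ in $\|\cdot\|_\Sigma$, up to a phase. Hence $\langle\varphi,H^{-1}\varphi\rangle\ge\langle\varphi,H\varphi\rangle^{-1}=k_0^{-2}+o(1)$.

Conversely, put $\Xi=(-\nabla^2)^{-1}\Phi_2$, so that $\Phi_2=H\Xi-V\Xi$. In this sector $H\ge4/r^2$. By (B3), $\Xi$ is concentrated at $r\lesssim\varepsilon^{-1/2}$, where $V=O(\varepsilon^{5/4})$, so $\|H^{-1/2}V\Xi\|\le\|rV\Xi\|\to0$. Thus $\langle\Phi_2,H^{-1}\Phi_2\rangle\to k_0^{-2}$. Together these bounds give $\omega^2=k_0^2\lambda_2(1+o(1))$.

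*Density.* Apply the regularity argument above to $u^{\rm s}-\bar u-t\Phi_0$, using $\|\bar L\Phi_0\|_\Sigma\lesssim\varepsilon$, which follows from (8) by interpolation. This function is $O(\varepsilon^{15/8})$ in $H^3$, and hence in $C^1$. Lemma 2(c) now gives (11).

The modulation is of order $\varepsilon^{3/2}$, whereas $\bar u_j^2$ varies by $O(\varepsilon^2)$ over bounded distances. The maximum is therefore off centre. For $r\lesssim\varepsilon^{-1/3}$,

$$
\frac{\partial_r(u_j^{\rm s})^2}{n_0}=-\frac{2r}{R^2}(1+o(1))+\frac{\tau\sigma_jk_0}{(k_0R)^{3/2}}\Big[J_1(k_0r)+o\big((1+r)^{-1/2}\big)\Big].
$$

This changes sign between successive extrema of $J_1$ as long as $(k_0r)^3<(1-o(1))\,\tau^2\sigma_j^2k_0R/2\pi$. Counting periods gives (12).

*End of stability.* Suppose that $\mathcal F'(v)=0$, $\mathcal F''(v)\ge0$ and $\|v\|_\Sigma\lesssim\varepsilon^{6/5}$. Write $v=v_0+y$, where $v_0$ is the angular average, and decompose $v_0$ as in (16). Testing (14) with $v$ gives $\|v\|_*\lesssim\varepsilon^{6/5}$. Testing it with $z$ then gives

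$$\|z\|_*\lesssim\varepsilon^{-1}\big(\varepsilon^{1/4}\|v\|_*^2+\varepsilon^2|t|\big)\lesssim\varepsilon^{33/20}.$$

All rotations of $v$ have nonnegative Hessian, and $B_v$ is affine in $v$. Averaging over rotations yields

$$
B_{v_0}[\varphi,\varphi]\ge-C\varepsilon^{11/5}\|\varphi\|_\Sigma^2. \tag{19}
$$

Insert $\Phi_0$ and the real and imaginary parts of $\Phi_2$. The contribution of $z$ is $O(\varepsilon^{3/8+33/20})=o(\varepsilon^2)$, so

$$
\tau/2-o(1)\le A\le4-\tau+o(1). \tag{20}
$$

In particular, $A$ is bounded and $\mathcal F''(v)[\Phi_0,\Phi_0]\lesssim\varepsilon^2$.

Terms containing one factor $y$ and otherwise only radial functions vanish. Therefore

$$
B_v[y,y]+B_{v_0}[y,y]=2\big(\langle\bar Lv,y\rangle+\mathcal C(v,v,y)\big)=O(\varepsilon^{23/5}),
$$

where the last step is (14). With (15) and (19), this gives $\mathcal F''(v)[y,y]\lesssim\varepsilon^{23/5}$. The Cauchy-Schwarz inequality for the nonnegative form $\mathcal F''(v)$ now gives

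$$
2\,\mathcal C(y,y,\Phi_0)=\mathcal F''(v)[y,\Phi_0]+O(\varepsilon^{17/5})=O(\varepsilon^{33/10}).
$$

This is small compared with $1/(\Gamma R^4)\propto\varepsilon^{13/4}$. By (8) and (9), so are all terms of $\mathcal F'(v)\Phi_0$ containing $z$. Thus (17) holds for $v$ as well, and $A=o(1)$ or $A=\tau+o(1)$. The first case violates the lower bound in (20). The second violates the upper bound if $\tau\ge2+\delta$. ∎

### C. Discussion

The stable ring states end at the scattering length

$$
a_c=-\frac13+\frac{l_z}{4\sqrt{2\pi}}\Big[g_r-\frac{2+o(1)}{\kappa R^2}\Big]. \tag{21}
$$

The width of the window is measured from $g_r$ itself, so it is not affected by the remainder in (7).

The phonon threshold of a finite unconfined stack is $g=0$, or $a=-1/3$. Since $g_0>0$ and $k_0>0$, a wide stack becomes unstable earlier, and at a finite wave number. Adding a layer strictly increases $\Lambda(k)$, by the Perron-Frobenius theorem. Also, $\Lambda$ is bounded by the row sum of the infinite stack,

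$$\frac{4\pi}{d}\sum_{q\in2\pi\mathbb Z/d}\frac{k^2e^{-q^2l_z^2/2}}{k^2+q^2}.$$

Hence $g_0$ increases strictly with $N_s$ and saturates, which is the trend seen in Ref. [1].

For wide traps this reconciles Refs. [1] and [4]. The leading dependence on $N_s$ comes from the roton hybridization of Refs. [4,5]. The radial compression proposed in Ref. [1] is also present, and is the term proportional to $N_s/R$ in (7). It competes with the stabilizing term $-k_0\sqrt b$, which is the zero-point energy of the confined roton.

Equation (13) depends on the interaction and on $N_s$ only through $\tau$. The angle $\pi/3$ appears because three roton wave vectors that sum to zero form an equilateral triangle. The sign in (10) selects a central dip, as in the blood-cell states of Ref. [3]. Three-dimensional simulations at moderate aspect ratios suggested that the critical $m$ of biconcave states grows with the aspect ratio [9]. For the family found here it equals 2, for every number of layers.

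## IV. Conclusions

We have derived the stability boundary of a confined stack with its first finite-size correction. We have also proved that stable states with arbitrarily many density rings exist next to it, and that they end in a quadrupolar roton instability. This answers the stability question of Ref. [1] in the wide-trap limit.

The results concern local stability in the mean-field model with a frozen axial profile, and the error terms are not uniform in $N_s$. We do not decide whether the two stable families join continuously inside the arbitrarily small interval $|\tau|<\delta$. Nor do we exclude stable states far from the Thomas-Fermi profile. Finally, we claim no quantitative accuracy at the parameters of Ref. [1], where structured states with a central peak were also seen.

## Appendix A: Proof of Lemma 1

In real space, (2) reads

$$
K_{ij}f(x)=-\frac12\int d^2x'\,D_{ij}(x')\,[f(x+x')+f(x-x')-2f(x)],\qquad D_{ij}=\int dz\,G_{ij}(z)\frac{r^2-2z^2}{(r^2+z^2)^{5/2}}. \tag{A1}
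$$

Here $|\partial^\beta D_{ij}|\lesssim r^{-3-|\beta|}$, and $r^3D_{ij}\to1$ at infinity. Splitting the integral at radii $r_1\le r_2$ gives

$$
|Kf|\lesssim r_1\|\nabla\nabla f\|_\infty+\log(r_2/r_1)\|\nabla f\|_\infty+\|f\|_\infty/r_2. \tag{A2}
$$

*The local problem.* Put $g_b=\max(g_0,g-\alpha_1\varepsilon)$. Let $w$ be the ground state of mass $N$ for the purely local coupling $g_b$. It is standard that $w$ is unique, positive, radial and rapidly decaying, and that its chemical potential satisfies $\mu_w-\mu(g_b)\to0$ [16,17].

Set $h=\varepsilon^{1/3}$, $w(x)=hU(hx)$ and $Z=(\mu_w-\varepsilon^2r^2)/h^2$. Write $\langle s\rangle=(1+s^2)^{1/2}$. Until we return to the original variables, derivatives and integrals refer to $hx$. Then

$$\nabla^2U=(g_bU^2-Z)U,\qquad |\nabla Z|=2\varepsilon r,\qquad \nabla^2Z=-4h^2 .$$

Compare $\sqrt{g_b}\,U$ from above with $[B+(Z+\langle Z\rangle)/2]^{1/2}$, and from below with $f(Z-B)$. Here $f$ vanishes for $s\le0$, is smooth and positive for $s>0$, equals $s^2$ on $[0,1]$, and equals $\sqrt s$ for $s\ge2$. The ratio of the Laplacian to the function is at most $C$ for the first barrier and at least $-C$ for the second, with $C$ independent of $B$. For large $B$, evaluating the equation at a maximum of the quotient gives

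$$|g_bU^2-Z_+|\le C .$$

Harnack's inequality then bounds $U$ below on every strip of bounded $|Z|$, and gradient estimates bound $|\nabla U|/U$ for $Z>0$. Comparison with $|Z|^{-q}$ gives $U\lesssim\langle Z\rangle^{-q}$ for $Z<0$ and every $q$.

Let $\mathcal L=-\nabla^2+3g_bU^2-Z$. Its potential is at least $|Z|-C$. Take a smooth $\zeta>0$ that equals $1$ for $s\le1$ and $1/s$ for $s\ge2$. For large $B$, the preceding bounds give $\mathcal L[U\zeta(Z/B)]\ge g_bU^3\zeta(Z/B)$. For large $B'$, the function

$$Y=\langle Z\rangle^{-1/2}\langle\varepsilon r\rangle^{-q}+B'U\zeta(Z/B)$$

therefore satisfies $\mathcal LY\ge c\langle Z\rangle Y$, and it is comparable to its first term. It follows that $\mathcal L\ge c$, and that $|F|\le\langle Z\rangle Y$ implies $|\mathcal L^{-1}F|\lesssim Y$.

Let $\mathcal S_i$ be the class of functions that, with all their derivatives, are $O(\langle Z\rangle^{i/2}\langle\varepsilon r\rangle^{-q})$ for every $q$. Differentiate $\mathcal L\nabla U=U\nabla Z$ and $\mathcal LX=F$ repeatedly. Induction gives

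$$
U\in\mathcal S_1,\qquad\nabla U\in\mathcal S_{-1},\qquad\mathcal L^{-1}\mathcal S_1\subset\mathcal S_{-1}. \tag{A3}
$$

In particular, $g_bU^2-Z=\nabla^2U/U=O(\langle Z\rangle^{-1})$ for $Z>0$. The mass constraint then yields $\mu_w=\mu(g_b)+O(h^4|\log h|)=\mu(g_b)+o(\varepsilon)$.

*The nonlocal term.* Put $\bar u_j=h(U+X_j)$, $\bar\mu_j=\mu_w+h^2\rho_j$ and $P=g-g_b-K$. The stationary equations become

$$
\begin{aligned}
\mathcal LX_j-\rho_jU&=\rho_jX_j-g_b(3UX_j^2+X_j^3)-(U+X_j)\big(P(U+X)^2\big)_j,\\
2\langle U,X_j\rangle&=-\|X_j\|^2 .
\end{aligned} \tag{A4}
$$

By Cauchy-Schwarz, $\langle U,\mathcal L^{-1}U\rangle\ge\|U\|^4/(2g_b\int U^4)\ge ch^{-4}$. Thus, for right sides in $\mathcal S_1$ and $O(h^{-4})$ respectively, the left side has a solution with $X_j\in\mathcal S_{-1}$ and $\rho_j=O(1)$.

By (A2) with $r_1=1/h$ and $r_2=1/\varepsilon$, the function $PU^2$ and its derivatives are $O(\iota)$, where $\iota=h|\log h|$. By (A2) with $r_1=r_2=1/h$, the operator $P$ gains a factor $h$ on functions that are bounded with all their derivatives.

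Iterate (A4) from $X=0$, $\rho=0$. The $i$th increment is then $O(\iota^i)$ in these classes. We stop when the errors are $O(\varepsilon^{100})$ and normalize the masses exactly.

We return to the original variables. With $V_w=\nabla^2w/w$ and $H_w=-\nabla^2+V_w\ge0$, we have shown

$$
H_w+w^2\ge ch^2,\qquad V_w\ge-Ch^2,\qquad V_w\ge h^2\ \text{ where }w\le ch, \tag{A5}
$$

and, uniformly,

$$
\bar u_j-w=o(h),\qquad |\bar u_j^2-w^2|+|\bar V_j-V_w|=o(h^2),\qquad|\nabla\bar u_j|+|w^2-n_{\rm TF}|\lesssim h^2. \tag{A6}
$$

For $g=g_0+\varepsilon\alpha$ with $|\alpha|\le\alpha_1$, we have $g_b=g_0$. In this range $\bar u$ and $\bar\mu$ are polynomials in $\alpha$ of fixed degree, up to negligible terms.

*Interior regularity.* On discs $r\le sR_g$ with $s<1$, up to $O(\varepsilon^{50})$,

$$
g\bar u_j^2=\bar\mu_j-\varepsilon^2r^2+(K\bar u^2)_j+\nabla^2\bar u_j/\bar u_j. \tag{A7}
$$

Suppose that the derivatives of $\bar u^2$ of each order $1\le q\le50-2i$ are $O(\varepsilon^q+h^{q+i})$ on such discs. This is true for $i=0$. Split $\bar u^2$ with a cutoff on the scale $1/\varepsilon$. By (A1), the far part contributes $O(\varepsilon^{q+1})$ to the $q$th derivative of $K\bar u^2$. Estimate the near part by (A2) with $r_1=r_2=1/h$. Equation (A7) then gives the hypothesis for $i+1$.

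After twenty steps, the derivatives of order $q\le10$ are $O(\varepsilon^q)$. Consequently $\bar V_j=O(\varepsilon^2)$, and (A2) with $r_1=r_2=1/\varepsilon$ gives $K\bar u^2=O(\varepsilon)$. Both bounds hold with six derivatives in $\xi=\varepsilon x$.

*Central density.* For $f=(1-r^2)_+$ we need two numbers. The value of $|\nabla|f$ at the origin is $\int_0^\infty(1-f)r^{-2}dr=2$, where $|\nabla|=(-\nabla^2)^{1/2}$. Its mean over the unit disc is $4\int_0^\infty J_1J_2\,dk/k=8/3\pi$. Dominated convergence in (A1) gives

$$(K\bar u^2)_j(0)=4\pi N_s\,n(g)/R_g+o(\varepsilon).$$

Since $h^2\iota^2=o(\varepsilon)$, the first iterate determines $\bar\mu_j$ to this accuracy. It makes $h^2\rho_j$ the mean of $(Pw^2)_j$ with weight $U\mathcal L^{-1}U$. By (A3), this weight tends in $L^2(d^2\xi)$ to $1/2g_b$ on the Thomas-Fermi disc and to zero outside. Also, $w^2$ is bounded in $H^1(d^2\xi)$, so $\varepsilon^{-1}K_{ij}w^2$ tends weakly to $2\pi|\nabla_\xi|n_{\rm TF}$. Using $\mu'(g)=n(g)/2$, we get

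$$\bar\mu_j=\mu(g)-\tfrac{16}3N_s\,n(g)/R_g+o(\varepsilon).$$

Inserting both results into (A7) gives (6) and completes the proof. ∎

## Appendix B: Proof of Lemma 2

*Localization.* Since $K(k)$ is Lipschitz, $\|[K,\zeta]\|=O(\varepsilon)$ for every smooth, compactly supported function $\zeta$ of $\varepsilon x$. Up to $O(\varepsilon)\|\varphi\|^2$, both $\langle\zeta\varphi,K\zeta\varphi\rangle$ and $\|\nabla(\zeta\varphi)\|^2$ are therefore linear in $\zeta^2$.

Choose smooth radial $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, supported in $r\le R_g/2$ and $r\ge R_g/4$ respectively. Put $\varphi_i=\chi_i\varphi$. The form of $\bar L$ splits into those of $\varphi_1$ and $\varphi_2$, with error $O(\varepsilon)\|\varphi\|^2$.

For the outer part, fix $\frac{15}{16}n_0<n_1<n_2<n_0$. By (5), $2W+k^2/n_2\ge c$. Apply the IMS localization formula to $H_w$ with the partition $\bar u_j/\sqrt{n_1}$, $(1-\bar u_j^2/n_1)^{1/2}$. By (A5) and (A6),

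$$\|\nabla(\bar u\varphi_2)\|^2\le n_1\langle\varphi_2,H_w\varphi_2\rangle+Ch^2\|\bar u\varphi_2\|^2+Ch^4\|\varphi_2\|^2 .$$

Hence

$$
\langle\varphi_2,\bar L\varphi_2\rangle\ge\Big(1-\frac{n_1}{n_2}\Big)\langle\varphi_2,H_w\varphi_2\rangle+c\|w\varphi_2\|^2-o(h^2)\|\varphi_2\|^2\ge c'h^2\|\varphi_2\|_\Sigma^2. \tag{B1}
$$

For the inner part, we may replace $\bar u$ by $\sqrt{n_{\rm TF}}$ and drop $\bar V$. If $g\ge g_0$, take $\zeta^2=n_{\rm TF}/n_0\le1$ and use $M\ge0$. This gives $\langle\varphi_1,\bar L\varphi_1\rangle\ge[c(g-g_0)-C\varepsilon]\|\varphi_1\|^2$. Thus $\bar L\ge\varepsilon$ whenever $(g-g_0)/\varepsilon\to\infty$.

From now on let $g=g_0+\varepsilon\alpha$ with $\alpha$ bounded, and put $f=(1-2r^2/R^2)^{1/2}\varphi_1$. Linearity in $\zeta^2$ gives

$$\langle\varphi_1,\bar L\varphi_1\rangle=\langle f,Mf\rangle+R^{-2}\sum_{i=1}^2\langle x_i\varphi_1,(M-\nabla^2)x_i\varphi_1\rangle+O(\varepsilon)\|\varphi_1\|^2 .$$

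Since $M+k^2\ge c$ and $\langle\varphi,\bar L\varphi\rangle\ge\|\varphi\|_\Sigma^2-C\|\varphi\|^2$, we obtain

$$
\|\varphi\|_\Sigma^2+\varepsilon^{-1}\langle f,Mf\rangle+\varepsilon\|rf\|^2+h^{-1}\|\varphi_2\|_\Sigma^2\lesssim\|\varphi\|_*^2. \tag{B2}
$$

By (5) and the Hausdorff-Young and Hölder inequalities,

$$\|f\|_{L^4}\lesssim\big\|((k-k_0)^2+\varepsilon)^{-1/2}\big\|_{L^4}\,\varepsilon^{1/2}\|\varphi\|_*\lesssim\varepsilon^{1/8}\|\varphi\|_* .$$

Sobolev's inequality gives $\|\varphi_2\|_{L^4}\lesssim\varepsilon^{1/6}\|\varphi\|_*$. This proves (a).

*Expansion.* Describe a function in sector $m$ by its profile $F(s)$, where $s=(k-k_0)/\sqrt\varepsilon$:

$$
[F]_m=\frac{e^{im\theta}}{\sqrt{2\pi}\,\varepsilon^{1/4}}\int F(s)\,J_{|m|}(kr)\sqrt k\,dk. \tag{B3}
$$

This map is isometric, and multiplication by $\varepsilon^2r^2$ acts on $F$ as

$$
-\varepsilon\,\partial_s^2+\varepsilon^2(m^2-\tfrac14)/k^2. \tag{B4}
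$$

Take Schwartz profiles, cut off smoothly to $|k-k_0|\le k_0/4$, and let $\varepsilon m^2$ be bounded. All moments of $\varepsilon r^2$ are then bounded. By Lemma 1, we may replace $\bar V$ by $\bar V(0)$, and $\bar u$ by its Taylor polynomial of degree two in $\varepsilon^2r^2$. The resulting error in $\bar L[F]_m$ is $O(\varepsilon^3)$.

This gives an expansion of $\bar L$ in powers of $\sqrt\varepsilon$. Its terms are differential operators with polynomial coefficients, bounded in $\varepsilon$. It begins

$$
M(k_0)+\sqrt\varepsilon\,sM'(k_0)+\varepsilon\Big[\frac{s^2}2M''(k_0)+2n_0\alpha+\big(M(k_0)-k_0^2\big)\Big(\beta+\frac{\partial_s^2-\varepsilon m^2/k_0^2}{\mu_0}\Big)+o(1)\Big],
$$

where $\beta=-\alpha/2g_0+(4\pi-\frac{16}3)N_s/(g_0\sqrt{\mu_0})$ by (6).

Insert $F=\eta(s)e+\sqrt\varepsilon F_1+\varepsilon F_2$. We have $e^TM'(k_0)e=0$, and $M(k_0)$ is invertible on $e^\perp$. So $F_1$ and $F_2$ can be chosen to give $\bar L[F]_m=\varepsilon[(\mathfrak h\eta)e]_m+o(\varepsilon)$, with

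$$
\mathfrak h=bs^2-\frac{k_0^2}{\mu_0}\partial_s^2+\frac{\varepsilon m^2}{\mu_0}+\kappa\alpha-\Big(4\pi-\frac{16}3\Big)\frac{N_sk_0^2}{g_0\sqrt{\mu_0}}. \tag{B5}
$$

Every eigenvalue of this oscillator thus produces one of $\bar L/\varepsilon$.

There are no other bounded eigenvalues. Let $\varphi$ be a normalized eigenfunction with eigenvalue $O(\varepsilon)$. By (B2), $\|f-\varphi\|\to0$ and $\varepsilon m^2$ is bounded. By (B2) and (5), the profile $F$ of $f$ is bounded in $H^1_{\rm loc}$, has bounded $\|sF\|$, and has a component in $e^\perp$ that tends to zero. A subsequence converges in $L^2$ to some $\eta e$. Testing against the functions just constructed shows that $\eta$ is an eigenfunction of the limiting $\mathfrak h$. Orthogonality survives in the limit, so multiplicities agree.

The lowest radial eigenvalue of $\bar L$ is continuous in $g$. By (B5), it changes sign in $|\alpha|<\alpha_1$. Let $g_r$ be a zero. The first two terms of (B5) have ground state energy $k_0\sqrt{b/\mu_0}$, which gives (7).

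*Fine structure.* At $g=g_r$ and $m=0$, carry the expansion one order further, keeping the exact $\varepsilon$-dependent Taylor coefficients. Start from the Gaussian ground state $\eta_0$, with eigenvalue $E_0$. At order $\varepsilon^{3/2}$, the solvability condition for the $e$ component $\eta_1$ of $F_1$ is

$$(\mathfrak h-E_0)\eta_1=(E_1+\text{a polynomial in }s)\,\eta_0 .$$

It is met by a choice of $E_1$, and $\eta_1$ is again a polynomial times $\eta_0$.

We obtain a real normalized profile $F\to\eta_0e$ with residual $O(\varepsilon^2)$. Define $\Phi_m=[F]_m$, with this same $F$ for all $m$ and $g$. At $g_r$ the lowest radial eigenvalue is zero and the next is at least $c\varepsilon$. Hence $\|\bar L\Phi_0\|=O(\varepsilon^2)$ and $\langle\Phi_0,\bar L\Phi_0\rangle=O(\varepsilon^3)$ there.

Two perturbations remain. First, $m$ enters only through (B4). Passing from sector $0$ to sector $m$ therefore adds $(m^2/R^2)F+o(\varepsilon^2m^2)$ to the profile of $\bar L\Phi$.

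Second, the expansion gives

$$(\bar L(g)-\bar L(g_r))\Phi_m=\kappa(g-g_r)\Phi_m+o(\varepsilon),$$

uniformly for $|\alpha|\le\alpha_1$. Up to negligible terms, the remainder is a polynomial in $\alpha$ of fixed degree that vanishes at $g_r$. It is therefore $o(|g-g_r|)$.

This proves (8). Together with the oscillator spectrum, it proves (b). For $\tau\le-\delta$ with $g-g_r=o(\varepsilon)$ and $\varepsilon m^2\to0$, the same formulas give a diagonal element $(m^2-\tau)R^{-2}(1+o(1))$ and a residual of the same order. The gap is at least $c\varepsilon$, so the lowest eigenvalue is at least $c\varepsilon^2$. All remaining cases of $\bar L\ge c\varepsilon^2$ follow from (B5).

Finally, the formulas in (c) follow from (B3), by continuity for bounded $r$ and by the large-argument form of the Bessel functions otherwise. Polynomials are orthogonal to $\Phi_0$, because its Fourier support avoids the origin. Taylor expansion thus gives $\langle\bar u_j,\Phi_{0,j}\rangle=O(\varepsilon^{5/2})$. Since $\|\bar u_j\|\propto\varepsilon^{-1}$, the distance from $\bar T$ is as stated. ∎

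## Appendix C: Proof of Lemma 3

The first bound in (9) follows from Lemma 2(a), because $W$ is bounded on $L^2$.

Next, $W(\bar u\Phi_m)=\Psi_m+O(\varepsilon)$ in $L^2$, where $\Psi_m=\sqrt{n_0}(g_0-K)\Phi_m$. The profile of $\Psi_m$ does not depend on $m$, and it tends to $-(k_0^2/2\sqrt{n_0})\,\eta_0e$. By (B3), both $\Phi_m$ and $\Psi_m$ are $O(\varepsilon^{1/4})$ uniformly in $m$, and $O(\varepsilon^{1/4}(1+r)^{-1/2})$ for fixed $m$. Split the integral at $r=\varepsilon^{-1/4}$. A product of two such functions, one with fixed index, then has $L^2$ norm $O(\varepsilon^{3/8})$. This gives the second bound.

Neumann's addition theorem gives

$$
\int d^2x\,J_0(k_1r)J_m(k_2r)J_m(k_3r)=\frac{\cos m\phi}{\mathcal A}.
$$

Here $\mathcal A$ is the area of the triangle with sides $k_1,k_2,k_3$, and $\phi$ is the angle opposite $k_1$. On the support of our profiles, $\mathcal A$ is bounded below. This gives the third bound.

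As $\varepsilon\to0$ the triangle becomes equilateral, so $\phi\to\pi/3$ and $\mathcal A\to\sqrt3k_0^2/4$. For fixed $m$, each of the three terms of $\mathcal C$ is therefore

$$-\frac{k_0^2}{2\sqrt{n_0}}\,Sp^3\,\frac{4}{\sqrt3k_0^2}\Big[\cos\frac{m\pi}3+o(1)\Big].$$

Their sum is (10). ∎
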